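\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Phonon Drag between Composite Fermion Layers in a Cubic Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the piezoelectric phonon drag between two half-filled Landau
levels without the customary isotropic approximation for the phonons. The
result is asymptotically exact at weak coupling and covers the whole crossover
from short to long phonon mean free paths. In (001) GaAs the relevant in-plane
shear wave has a curvature of the sign opposite to that assumed so far.
Consequently, the predicted electron-phonon mode just below the in-plane sound
frequency is absent, and binding occurs at an oblique wave vector instead. The
coefficient of the logarithmic term in the drag is at least twelve times that
of the standard model. We also find the prefactors of the low-temperature laws
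and show that a nearby free surface replaces the mean free path as the cutoff
of the in-plane singularity.
\end{abstract}

\maketitle

A current in one of two parallel electron layers induces a voltage in the other
even when the layers are too far apart for Coulomb scattering to matter. This
residual drag is attributed to acoustic phonons \cite{G,NL}. Its theory was
developed by B{\o}nsager, Flensberg, Hu, and MacDonald \cite{BFHM} (see also
\cite{BR}), who showed that phonons moving almost parallel to the layers make
the lowest-order result diverge. A short phonon mean free path $l_{ph}$ turns
the divergence into $\ln(l_{ph}/d)$, where $d$ is the layer separation. For a
long one, they found that the drag is carried by a coupled electron-phonon mode
bound to the layers.

Khveshchenko \cite{K} extended this analysis to the composite fermion (CF)
metal at half filling \cite{HLR}, at temperatures low enough for the
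piezoelectric coupling to prevail. He obtained power laws, without prefactors,
in the two limits of $l_{ph}$, and pointed out that the two sets of estimates
need not match. A numerical study that included the deformation potential
\cite{BKM} was later compared with experiment \cite{Z}. The recent analytical
work on CF bilayers \cite{ZL} concerns the Coulomb mechanism.

The phonon calculations just cited use isotropic sound and an angle-averaged
vertex. However, the singularity that controls the drag depends on the
curvature of the phonon dispersion, and the transverse branches of GaAs are not
convex. This is well known from phonon focusing \cite{E}, which is visible in
single-layer phonon drag images \cite{KD}, and from the theory of waves guided
by a buried layer \cite{F}.

In the present paper we work out the consequences for inter-layer drag. We
classify the singularities of the cubic spectrum and sum the repeated
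electron-phonon scattering at each of them. The main results are the general
formula (\ref{main})--(\ref{ray}), the elementary crossover function
(\ref{cross}), and the temperature laws (\ref{laws}) and (\ref{total}).

We set $\hbar=k_B=1$ and consider two identical thin (001) layers of density
$n_e=k_F^2/4\pi$ in an infinite zincblende crystal. As in
Refs.~\cite{BFHM,K,BKM}, the starting point is the random-phase expression
\begin{equation}
\rho_{12}=\frac{h}{e^2}\frac{1}{32\pi^2n_e^2T}\int\frac{d^2q}{(2\pi)^2}\,q^2
\int_0^\infty\frac{{\cal T}\,d\omega}{\sinh^2(\omega/2T)},\qquad
{\cal T}=4({\rm Im}\chi)^2|W_{12}|^2 .
\label{drag}
\end{equation}
Here $\chi$ is the irreducible density response of a layer and $W_{12}$ is the
screened inter-layer coupling. The phonon part $\rho_{12}^{ph}$ is defined by
omitting the inter-layer Coulomb potential $Ve^{-qd}$, where
$V=2\pi e^2/\epsilon_0q$. Writing the bare phonon-mediated interaction at
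distance $z$ as $V{\cal D}(z)$, we have
\begin{equation}
{\cal T}=\frac{4r''^2|{\cal D}(d)|^2}
{|(1+r{\cal D}(0))^2-r^2{\cal D}(d)^2|^2},\qquad
r=r'+ir''=\frac{V\chi}{1+V\chi}.
\label{trans}
\end{equation}

The long-wavelength CF response is
$\chi^{-1}=\chi_0^{-1}-8\pi i\omega k_Fq^{-2}\min(1/q,l/2)$, where $l$ is the
CF mean free path \cite{HLR,US}. Let $u=(c_{44}/\varrho)^{1/2}$, with $\varrho$
the mass density. At $T\ll T_{BG}=2uk_F$ the static term $\chi_0^{-1}$ is
negligible compared to $V$, so that
\begin{equation}
r=\frac{1}{1-i/s},\qquad
s=\frac{uq}{\omega}\,\frac{\max(q,2/l)}{q_*},\qquad
q_*=4\delta k_F,\qquad \delta=\frac{u\epsilon_0}{e^2}.
\label{rs}
\end{equation}

For a phonon of momentum ${\bf Q}=(q\cos\phi,q\sin\phi,k)$, the quantities
$\omega_\lambda^2/u^2$ and the polarizations ${\bf e}_\lambda$ are the
eigenvalues and unit eigenvectors of
\begin{equation}
\Gamma_{\alpha\beta}=(Q^2-\Delta Q_\alpha^2)\delta_{\alpha\beta}
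+bQ_\alpha Q_\beta ,\qquad
a=\frac{c_{11}}{c_{44}}-1,\quad b=\frac{c_{12}}{c_{44}}+1,\quad \Delta=b-a .
\label{gamma}
\end{equation}
We assume $b>a>0$. In GaAs $(c_{11},c_{12},c_{44})=(118.8,\,53.8,\,59.4)$ GPa,
so that $a=1.00$ and $b=1.91$. The piezoelectric vertex gives
\begin{equation}
{\cal D}(z)=2K^2qu^2\sum_\lambda\int\frac{dk}{2\pi}
\frac{A_\lambda e^{ikz}}{\omega_+^2-\omega_\lambda^2},\qquad
A_\lambda=\frac{4}{Q^4}
\left[(Q_yQ_z,Q_zQ_x,Q_xQ_y)\cdot{\bf e}_\lambda\right]^2 ,
\label{D}
\end{equation}
where $\omega_+=\omega+iu/2l_{ph}$ and $K^2=\epsilon_0h_{14}^2/4\pi c_{44}$,
with $h_{14}$ the piezoelectric constant. In GaAs $K^2\approx4\times10^{-3}$
and $\delta\approx0.02$.

Equations (\ref{drag})--(\ref{D}) define the model. We solve it at fixed $s$ in
the limit
\begin{equation}
K\ll1,\qquad 1\ll qd\ll\min(ql_{ph},K^{-4}),\qquad q\sim T/u .
\label{domain}
\end{equation}

One exact property will control the errors. With
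${\cal D}_\pm={\cal D}(0)\pm{\cal D}(d)$, Eq.~(\ref{trans}) becomes
\begin{equation}
{\cal T}=\frac1{s^2}\left|\frac1{r^{-1}+{\cal D}_+}
-\frac1{r^{-1}+{\cal D}_-}\right|^2,\qquad
{\rm Im}\,(r^{-1}+{\cal D}_\pm)\le-\frac1s .
\label{stab}
\end{equation}
The inequality holds because ${\cal D}_\pm$ contain the non-negative weights
$A_\lambda(1\pm\cos kd)$. An error $\varepsilon$ in ${\cal D}_\pm$ therefore
changes each denominator by a relative amount of at most $s|\varepsilon|$, even
at a resonance. Moreover, both fractions lie in one disk of diameter $s$. Hence
${\cal T}\le1$, a bound familiar from near-field heat transfer \cite{P}.

The function ${\cal D}$ is singular at the thresholds, that is, at the points
where $v_\lambda=\partial\omega_\lambda/\partial k$ vanishes. To locate them we
put
\[
Z=k^2/q^2,\qquad P=\tfrac14\sin^22\phi,\qquad
\Omega^2=(\omega_\lambda/uq)^2=1+Z+w .
\]
With $B=\Delta(a+b)$ and $C=\Delta^2(a+2b)$, the secular equation of
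(\ref{gamma}) is
\[
w^3-a(1+Z)w^2-B(P+Z)w-CPZ=0 .
\]
It is linear in $Z$, so one rational function describes all three branches:
\begin{equation}
Z(w)=\frac{w(w^2-aw-BP)}{aw^2+Bw+CP}
=\frac wa+{\rm const}+\frac{\beta_1}{w-w_1}+\frac{\beta_2}{w-w_2}.
\label{Z}
\end{equation}

Let $0<P<1/4$, and let $w_-<0<w_+$ be the roots of $w^2-aw-BP$. At
$w=-2\Delta P$ this quadratic equals $\Delta^2P(4P-1)<0$, whence
$w_-<-2\Delta P$. The denominator in (\ref{Z}) is positive for $w\ge0$, while
at $w_-$ it equals $b^2(w_-+2\Delta P)<0$. Thus $w_2<w_-<w_1<0$, and the signs
of the numerator at $w_{1,2}$ give $\beta_{1,2}>0$. The intervals $(w_2,w_-]$,
$(w_1,0]$, and $[w_+,\infty)$ are each mapped onto $Z\ge0$, and the maps are
one-to-one because the secular equation is cubic. These intervals are the slow
transverse, fast transverse, and longitudinal branches.

At $k=0$ every branch has a threshold, but $A_\lambda$ vanishes for the two
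waves polarized in the plane. The third wave, $w=0$, is polarized along $z$. We
call it the central threshold and label it $j=0$. For any threshold $j$, define
the curvature $\mu_j$ by
$\omega_\lambda^2/u^2\simeq\Omega_j^2q^2+\mu_j(k-k_j)^2$. Since $dZ/dw=-B/C$ at
$w=0$,
\begin{equation}
\Omega_0=1,\qquad A_0=\sin^22\phi,\qquad
\mu_0=1-\frac CB=\frac1{c_{44}}
\left[c_{11}-\frac{2(c_{12}+c_{44})^2}{c_{11}+c_{12}}\right].
\label{central}
\end{equation}
An isotropic solid has $\mu_0=1$, whereas GaAs has $\mu_0=-0.50$. In GaAs the
central threshold is therefore a local \emph{maximum} of the frequency, for
every direction in which it couples to the electrons.

Oblique thresholds, $k=\pm k_j\ne0$, require $d\Omega^2/dZ=0$. This means
$dZ/dw=-1$, or
\begin{equation}
\frac{\beta_1}{(w-w_1)^2}+\frac{\beta_2}{(w-w_2)^2}=1+\frac1a .
\label{obl}
\end{equation}
With ${\bf Q}$ in units of $q$, the eigenvector is
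$e_\alpha\propto Q_\alpha/(w+\Delta Q_\alpha^2)$. At a root of (\ref{obl}) we
then have
\begin{equation}
\mu_j=2Z\frac{d^2Z}{dw^2},\qquad
A_j=\frac{4PZ}{(1+Z)^2}\,
\frac{\left[\sum_\alpha(w+\Delta Q_\alpha^2)^{-1}\right]^2}
{\sum_\alpha Q_\alpha^2(w+\Delta Q_\alpha^2)^{-2}} .
\label{data}
\end{equation}

On the fast branch the left side of (\ref{obl}) decreases from infinity to
$1/a+B/C$. This branch thus has exactly one pair of oblique thresholds if
$\mu_0<0$, and none otherwise. They are minima, since $d^2Z/dw^2>0$ for
$w>w_1$. On the slow branch the left side is strictly convex, which allows at
most two pairs. On the longitudinal branch $dZ/dw>0$, and there are none.

As $\phi\to\pi/4$ one has $\beta_1\to0$, and (\ref{obl}) is solved by a square
root. For GaAs $w_2=-2.18$ and $\beta_2=7.91$, so the fast-branch minimum is at
$w\approx-0.19$. There $k_j\approx0.40q$, $\Omega_j\approx0.983$,
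$\mu_j\approx0.63$, and $A_j\approx0.25$.

We now evaluate the drag. Let $m_j=1$ for the central threshold and $m_j=2$ for
an oblique pair. Near threshold $j$ we introduce
\begin{equation}
\begin{gathered}
E=\frac{\omega^2/u^2-\Omega_j^2q^2}{\mu_j},\qquad
\gamma=\frac{\Omega_jq}{|\mu_j|l_{ph}},\qquad
\kappa=\sqrt{-E-i\gamma}\quad({\rm Re}\,\kappa>0),\\
\xi=\cos k_jd,\qquad
g=\frac{K^2q\,m_jA_j}{|\mu_j|}\,(r'\,{\rm sgn}\,\mu_j+ir'').
\end{gathered}
\label{local}
\end{equation}
For a minimum, the nearby poles of (\ref{D}) give
$r{\cal D}(z)=-g\cos(k_jz)e^{-\kappa|z|}/\kappa$. For a maximum they give the
complex conjugate of this expression, and conjugation leaves ${\cal T}$
unchanged. Each layer thus acts on the phonon as an absorbing delta-function
potential, attractive at a minimum and repulsive at a maximum. The remaining
poles, the variation of $A_\lambda$, and the non-parabolicity correct
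${\cal D}$ by $O(K^2(1+|\kappa|d))$.

The conditions (\ref{domain}) allow us to choose a momentum $\Lambda$ with
$\max(|g|,\sqrt\gamma,1/d)\ll\Lambda\ll\sqrt{q/d}$. In the window
$|E|<\Lambda^2$ the corrections to ${\cal D}$ are of order at most
$K^2\sqrt{qd}\ll1$. By (\ref{stab}), they can be dropped from the denominators.
In the numerator their relative size is at most $\Lambda^2d/q\ll1$. The
functions $r$ and $\sinh(\omega/2T)$ are constant across the window, and
$|d\omega|=u|\mu_j||dE|/2\Omega_jq$.

Outside the windows $|r{\cal D}|\ll1$, and evanescent waves do not reach the
other layer. There ${\cal T}=4r''^2|{\cal D}(d)|^2$, with
\[
{\cal D}(d)=-\frac{iK^2qu^2}{\omega}\sum\frac{A_\lambda}{v_\lambda}\,
e^{ikd-ud/2l_{ph}v_\lambda}.
\]
The sum is over the real roots $k$ of $\omega_\lambda=\omega$ with
$v_\lambda>0$. At fixed $\omega/q$ and $\phi$ these roots are proportional to
$q$. Their mutual interference therefore drops out of the $q$ integral when
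$Td/u\gg1$.

Adding the two regions, and denoting the average over $\phi$ by angular
brackets, we obtain
\begin{equation}
\rho_{12}^{ph}=\rho_{ray}+\sum_j\rho_j,\qquad
\rho_j=\frac h{e^2}\frac{K^4u}{32\pi^3n_e^2T}
\left\langle\frac{m_j^2A_j^2}{\Omega_j|\mu_j|}
\int_0^\infty\frac{q^4r''^2\,\Phi_j\,dq}{\sinh^2(\Omega_juq/2T)}\right\rangle ,
\label{main}
\end{equation}
\begin{equation}
\Phi_j=\int_{-\infty}^{\Lambda^2}dE\left|
\frac{\xi\kappa e^{-\kappa d}}{(\kappa-g)^2-\xi^2g^2e^{-2\kappa d}}\right|^2 ,
\label{Phi}
\end{equation}
\begin{equation}
\rho_{ray}=\frac h{e^2}\frac{K^4u^4}{32\pi^4n_e^2T}\sum_\lambda
\int'd^3Q\,\frac{q^4r''^2A_\lambda^2\,e^{-ud/l_{ph}v_\lambda}}
{\omega_\lambda^2v_\lambda\sinh^2(\omega_\lambda/2T)} .
\label{ray}
\end{equation}
The prime restricts the integral to $v_\lambda>0$ and to $k$ farther than
$\Lambda$ from the thresholds. All terms are non-negative, and no relation
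among $|g|$, $\sqrt\gamma$, and $1/d$ has been assumed.

Near a threshold $v_\lambda=u|\mu_j||k-k_j|/\Omega_jq$. The integrand of
(\ref{ray}) then continues that of (\ref{Phi}), with $\xi^2\to1/2$ for an
oblique pair, so $\Lambda$ cancels from the sum. To logarithmic accuracy one
can omit $\rho_{ray}$ and put $\Lambda\sim q$.

The parabolic expansion fails near a few isolated directions, which do not
affect this result. As $\phi\to0$ the fast-branch thresholds merge, but their
weights $A_j^2$ vanish as $\phi^4$. Where a slow-branch pair emerges from
$k=0$, the weight $A_j^2/|\mu_j|$ vanishes as $k_j^2$. An accidental crossing
of two threshold frequencies affects only a sector of width
$O(\Lambda^2/q^2)$.

The remaining case is the merger of two slow-branch thresholds at some
$\phi_f$. There $|\mu_j|\propto|\phi-\phi_f|^{1/2}$, so the weight in
(\ref{main}) is integrable. The coupling mixes the two thresholds only when
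$|g|\gtrsim|\mu_j|q$, that is, in a sector of width $O(K^2)$. In this sector the
dispersion is cubic, and $|{\cal D}|\lesssim K^2|y|^{-2/3}$ at a relative
detuning $|y|\gg K^3$. Using ${\cal T}\le1$ at smaller detunings, we find
$\int{\cal T}dy=O(K^3)$. The sector thus contributes $O(K^5)$, compared with
$K^4$ for the terms retained.

For $|g|d\ll1$, the integral (\ref{Phi}) is elementary at any $l_{ph}$. We use
the variable $x={\rm Re}\,\kappa$, for which
\[
\kappa=x-i\gamma/2x,\qquad |dE|=2|\kappa|^2dx/x,\qquad x>\gamma/2\Lambda .
\]
At $g=0$ this gives $\Phi_j=2\xi^2E_1(\gamma d/\Lambda)$, where $E_1$ is the
exponential integral. This is the logarithm of Ref.~\cite{BFHM}. The change of
$\Phi_j$ caused by $g$ converges without the cutoffs $d$ and $\Lambda$. In it
we can set $d=0$ and use
\[
\frac{\xi\kappa^2}{(\kappa-g)^2-\xi^2g^2}=\sum_{\sigma=\pm}\alpha_\sigma
f_\sigma,\qquad f_\sigma=\frac{\kappa}{\kappa-G_\sigma},\qquad
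\alpha_\pm=\frac{\xi\pm1}2,\qquad G_\pm=g(1\pm\xi).
\]
The change is then
$2\sum\alpha_\sigma\alpha_{\sigma'}\int_0^\infty
(f_\sigma f_{\sigma'}^*-1)\,dx/x$.

Each integrand is a rational function of $x$, regular for $x\ge0$ and
$O(x^{-2})$ at infinity. Its integral is minus the sum of its residues weighted
by $\ln(-x)$. The poles of $f_\sigma$ lie at $x=(G_\sigma\pm S_\sigma)/2$, where
$S_\sigma=(G_\sigma^2+2i\gamma)^{1/2}$. At these points the continuation of
$\kappa^*$, which is $2x-\kappa$, equals $\pm S_\sigma$. The residues are
therefore $G_\sigma/(\pm S_\sigma-G_{\sigma'}^*)$. The poles of
$f_{\sigma'}^*$ supply the complex conjugate terms, and we find
\begin{equation}
\Phi_j=2\xi^2E_1\!\left(\frac{\gamma d}{\Lambda}\right)
+4\,{\rm Re}\sum_{\sigma,\sigma',\tau=\pm}
\frac{\alpha_\sigma\alpha_{\sigma'}G_\sigma}{G_{\sigma'}^*-\tau S_\sigma}
\ln\left(-\frac{G_\sigma+\tau S_\sigma}{2}\right).
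\label{cross}
\end{equation}
The logarithm takes its principal value, and its unit of momentum is immaterial
because the residues sum to zero. Coincident poles are treated by continuity.

Equation (\ref{cross}) joins the two regimes that were estimated separately in
Ref.~\cite{K}. For $\xi=1$ only $G=G_+=2g$ contributes. As $l_{ph}\to\infty$
its two poles tend to $G$ and $-i\gamma/2G$, and $\gamma$ cancels. Using
$r'/r''=s$, we obtain
\begin{equation}
\Phi=2\ln\frac{\Lambda e^{-\gamma_E}}{8|g|^2d}
-2s\arctan\frac1s-\frac2s\arctan s+2\pi s\,\Theta(\mu),
\label{clean}
\end{equation}
where $\gamma_E$ is Euler's constant and $\Theta$ is the step function. The two
arctangent terms together lie between $-\pi$ and $-2$.

The last term of (\ref{clean}) is the coupled mode of Refs.~\cite{BFHM,K}. It
dominates at large $s$, but it is present only at a minimum. By
(\ref{central}), the central threshold binds a mode only if
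\begin{equation}
c_{11}(c_{11}+c_{12})>2(c_{12}+c_{44})^2 .
\label{crit}
\end{equation}
GaAs violates this condition. Its central contribution remains logarithmic
however long the mean free path is.

Bound modes appear instead at the oblique minima. Along $[110]$ they lie about
$1.7\%$ below $uq$, rather than at the relative distance $O(K^4)$ found in the
isotropic model. For $\gamma\to0$ and $s\gg1$, each of the two resonances
$\kappa\approx{\rm Re}\,G_\pm$ in (\ref{Phi}) has the area
$2\pi s\alpha_\pm^2$. Together they contribute
\begin{equation}
\Phi_j^{mode}=\pi s\,(1+\cos^2k_jd),
\label{mode}
\end{equation}
which averages to $3\pi s/2$ under the $q$ integral.

At larger separations, $|g|d\gg1$, and with $\gamma\to0$, the range $E<0$ is
negligible. For $E=p^2>0$ we can average over the phase $2pd$, using the fact
that $|X-Ye^{i\theta}|^{-2}$ has the mean value $(|X|^2-|Y|^2)^{-1}$ when
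$|X|>|Y|$. This gives
\begin{equation}
\Phi_j=\int_0^\Lambda\frac{2\xi^2p^3\,dp}{|g+ip|^4-\xi^4|g|^4}
=2\xi^2\ln\frac{\Lambda}{|g|}+O(1).
\label{plateau}
\end{equation}
The remainder is bounded because $|g+ip|^2\ge|g|^2+p^2$. After the $q$
integration, the drag in this regime is independent of $d$.

We turn to the temperature dependence and put $t=T/T_{BG}$. For the central
threshold we insert (\ref{rs}) and $\langle A_0^2\rangle=3/8$ into
(\ref{main}). The required integrals are
$\int_0^\infty x^ndx/\sinh^2x=\pi^2/6,\ \pi^4/30,\ \pi^6/42$ for $n=2,4,6$. To
logarithmic accuracy, for $\mu_0<0$ and $u/d\ll T\ll T_{BG}$,
\begin{equation}
\rho_0=\frac h{e^2}\frac{K^4\Phi_0}{|\mu_0|}\times
\begin{cases}
\dfrac{16\pi^3}{5}\dfrac{s_0^2}{(1+s_0^2)^2}\,t^4, & T\ll u/l,\\[3mm]
\dfrac{16\pi^5}{7\delta^2}\,t^6, & u/l\ll T\ll uq_*,\\[3mm]
16\pi\delta^2t^2, & T\gg\max(u/l,uq_*).
\end{cases}
\label{laws}
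\end{equation}
Here $s_0=2/q_*l$, and $\Phi_0$ is taken at $\Lambda\sim q\sim T/u$. For
$|g|d\ll1$, Eqs.~(\ref{cross}) and (\ref{clean}) give $\Phi_0\simeq2L$, with
\begin{equation}
L=\ln\min\left(\frac{l_{ph}}d,\ \frac{q}{|g|^2d}\right).
\label{L}
\end{equation}
Thus the same three exponents apply to $\rho_0$ for short and long mean free
paths. Since the other terms in (\ref{main}) are non-negative, (\ref{laws}) is
also an asymptotic lower bound on the whole phonon drag.

In the highest of the three temperature ranges, and for $|g|d\ll1$, adding the
oblique thresholds gives
\begin{equation}
\begin{split}
\frac{\rho_{12}^{ph}}{h/e^2}={}&32\pi K^4\delta^2t^2L
\left[\frac1{|\mu_0|}+\frac{16}3\sum_{j\ne0}
\left\langle\frac{A_j^2}{\Omega_j^2|\mu_j|}\right\rangle\right]\\
&+2304\,\zeta(3)K^4\delta\,t^3\sum_{j\ne0,\ \mu_j>0}
\left\langle\frac{A_j^2}{\Omega_j^4\mu_j}\right\rangle .
\end{split}
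\label{total}
\end{equation}
The second line follows from (\ref{mode}) and
$\int_0^\infty x^3dx/\sinh^2x=3\zeta(3)/2$. It applies for $l_{ph}\to\infty$
and is absent for $\gamma\gg|g|^2$, while Eq.~(\ref{cross}) covers the
intermediate values. The angular averages are pure numbers, fixed by the
elastic constants through (\ref{obl}) and (\ref{data}).

The piezoelectric interaction used in Refs.~\cite{BFHM,K} corresponds to a
single threshold with $m=\Omega=\mu=1$ and $A=1/4$. Its weight in (\ref{main})
is $1/16$. At the same $u$ and $h_{14}$, the central threshold of GaAs alone
has the weight $3/(8|\mu_0|)=0.75$, which is twelve times larger. A factor of 4
arises because the full in-plane coupling is $\langle A_0\rangle=1/2$, whereas
$1/4$ is its share per transverse polarization. A factor of $3/2$ comes from
averaging $A_0^2$ rather than $A_0$, and a factor of 2 from the curvature. This
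ratio does not involve $\chi$, so it also applies to the piezoelectric
logarithm in zero field.

Equation (\ref{clean}) corrects one exponent within the isotropic model as
well. For long $l_{ph}$ and $u/l\ll T\ll uq_*$, Ref.~\cite{K} found a $T^5$ law
by assuming a weakly damped pole. In this range $s\ll1$, so there is no narrow
resonance and the term $2\pi s$ is negligible. The drag is proportional to
$T^6$ times a logarithm for either sign of $\mu$.

The two cutoffs of the central logarithm coincide at $\gamma=8|g|^2$. Along
$[110]$ this corresponds to $l_{ph}=|\mu_0|/(8K^4q|r|^2)$, independently of
$d$. For $q=4\times10^5\,{\rm cm}^{-1}$ and $|r|\approx1$, this length is about
$0.1$ mm, which is the mean free path adopted in Refs.~\cite{K,BKM}. The
crossover described by (\ref{cross}) therefore occurs at realistic parameters.

In actual samples the layers are often much closer to the surface than the
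lengths $1/|g|$ and $1/\sqrt\gamma$. Let them lie at depths $z_0\gg1/q$ and
$z_0+d$ below a traction-free (001) face, and let $\mu_0<0$. At $\omega=uq$ the
equation $Z(w)=-w$ is cubic. One root is $w=0$. Each transverse branch supplies
another, because it takes values $\Omega<1$ and then grows without bound. Thus,
besides the grazing wave, there are exactly two outgoing waves, and both have
nonzero normal velocity.

The surface tractions of these three waves are linearly independent. Indeed, a
combination with zero traction carries no energy through the surface. The
fluxes of waves with different real $k$ are additive, and the grazing wave
carries none. The two outgoing amplitudes must therefore vanish. The traction
of the grazing wave is proportional to $ic_{44}{\bf q}\ne0$, so its amplitude
vanishes too.

The reflection problem is hence nonsingular at the threshold. Since the
incident and reflected grazing waves coincide there, the reflection amplitude
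is $-1+O(\kappa/q)$ and the conversion amplitudes are $O(\kappa/q)$. In the
singular part of ${\cal D}$, the factor $e^{-\kappa|z-z'|}$ is replaced by
$e^{-\kappa|z-z'|}-e^{-\kappa(z+z')}$, which removes the divergence at
$\kappa=0$. If $(z_0+d)\max(|g|,\sqrt\gamma)\ll1$, both damping and repeated
scattering are negligible, and
\begin{equation}
\begin{split}
\Phi_0&=2\int_0^\infty\frac{d\kappa}{\kappa}e^{-2\kappa d}
(1-e^{-2\kappa z_0})^2+8\int_0^\Lambda\frac{dp}{p}\sin^2pz_0\\
&=2\ln\frac{(d+z_0)^2}{d(d+2z_0)}+4\ln(2e^{\gamma_E}\Lambda z_0).
\end{split}
\label{surf}
\end{equation}
With this $\Phi_0$ and $\Lambda\sim q$, Eq.~(\ref{laws}) no longer contains the
phenomenological length $l_{ph}$. We have not evaluated the other contributions
in the half-space, such as that of surface waves. They are non-negative, so
(\ref{laws}) remains a lower bound.

All these results concern $T\ll T_{BG}$. They do not address the position of
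the maximum of $\rho_{12}/T^2$ observed in Ref.~\cite{Z}, which involves the
deformation potential and the CF response at $q\sim2k_F$ \cite{BKM}.

In summary, we have obtained the weak-coupling piezoelectric drag between two
CF layers for the actual cubic phonon spectrum, together with a closed formula
for its dependence on the phonon mean free path. In GaAs the in-plane shear
wave binds no electron-phonon mode, yet its logarithmic contribution is twelve
times that of the standard model. The bound modes belong to oblique phonons and
produce a separate $T^3$ term. For shallow layers the in-plane contribution
grows logarithmically with their depth, which can be tested by varying the
thickness of the cap layer.

\begin{thebibliography}{99}
\bibitem{G} T. J. Gramila, J. P. Eisenstein, A. H. MacDonald, L. N. Pfeiffer,
and K. W. West, Phys. Rev. B {\bf 47}, 12957 (1993).
\bibitem{NL} B. N. Narozhny and A. Levchenko, Rev. Mod. Phys. {\bf 88}, 025003
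(2016).
\bibitem{BFHM} M. C. B{\o}nsager, K. Flensberg, B. Y.-K. Hu, and
A. H. MacDonald, Phys. Rev. B {\bf 57}, 7085 (1998).
\bibitem{BR} S. M. Badalyan and U. R\"ossler, Phys. Rev. B {\bf 59}, 5643
(1999).
\bibitem{K} D. V. Khveshchenko, arXiv:cond-mat/9812093.
\bibitem{HLR} B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B {\bf 47},
7312 (1993).
\bibitem{BKM} M. C. B{\o}nsager, Y. B. Kim, and A. H. MacDonald,
arXiv:cond-mat/0003048.
\bibitem{Z} S. Zelakiewicz {\it et al.}, Phys. Rev. Lett. {\bf 85}, 1942
(2000).
\bibitem{ZL} D. Zverevich and A. Levchenko, arXiv:2401.16477.
\bibitem{E} A. G. Every, Phys. Rev. B {\bf 24}, 3456 (1981); J. Phys. Colloques
{\bf 42}, C6-215 (1981).
\bibitem{KD} H. Karl, W. Dietsche, A. Fischer, and K. Ploog, Phys. Rev. Lett.
{\bf 61}, 2360 (1988).
\bibitem{F} D. V. Fil, arXiv:cond-mat/9902152.
\bibitem{US} I. Ussishkin and A. Stern, Phys. Rev. B {\bf 56}, 4013 (1997).
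\bibitem{P} J. B. Pendry, J. Phys.: Condens. Matter {\bf 11}, 6621 (1999).
\end{thebibliography}

\end{document}
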